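\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\spn}{\mathit{span}}
\newcommand{\poly}{\mathrm{poly}}

\title{An Approximation Scheme for Weighted Throughput Maximization\\
with Locally Few Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In throughput maximization we are given $n$ jobs with release times, deadlines,
processing times and weights. We want to run a set of jobs of maximum weight, without
preemption and inside their time windows, on $m$ identical machines.
Hyatt-Denesik, Rahgoshay and Salavatipour [ISAAC 2020] gave a PTAS for unit weights when
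both $m$ and the total number of distinct processing times are constant.
Im, Li, Moseley and Torng [SODA 2015] gave a $(1-\eps)$-approximation for the general
problem, but it needs machines of speed $1+\eps$ and quasi-polynomial time.

We prove one theorem that strengthens both results. There is a deterministic PTAS, with no
resource augmentation, for arbitrary weights and any number of machines, whenever each
range $[y,2y]$ contains $O(1)$ distinct processing times. The total number of distinct
processing times may be unbounded. Jobs whose window is at most $O(\log n)$ times their
processing time are exempt from the assumption altogether. Rounding the processing times
gives a polynomial time $(1+\eps)$-speed $(1-\eps)$-approximation for all instances.
The algorithm is a dynamic program over a hierarchical decomposition that bends around the
long jobs of an optimum solution. Each of its states spends only a constant number of bits,
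on average, per relevant job size.
\end{abstract}

\section{Introduction}
Deciding which jobs to run when not all of them can meet their deadlines is one of the
oldest questions in scheduling. In \emph{throughput maximization} the input is a set $J$ of
$n$ jobs and a number $m$ of identical machines. Job $j$ has a release time $r_j$, a deadline
$d_j$, a processing time (or size) $p_j$ and a weight $w_j$. A schedule selects some jobs and
runs each of them without interruption, on one machine, inside $\spn_j=[r_j,d_j)$. A machine
runs one job at a time. The objective is the total weight of the selected jobs.

The problem is strongly NP-hard for one machine and unit weights \cite{GJ79}, and it remains
NP-hard with only two distinct processing times \cite{EW14}; see \cite{S12} for a survey of
special cases. It is therefore natural to ask which instances admit a polynomial time
approximation scheme (PTAS). Weights make this question considerably harder. With unit
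weights one can cut time into blocks that each hold a constant number of jobs \cite{COR06},
and all recent progress starts from this fact. With weights, one heavy job may compete with
many light ones, and this can happen at many scales at once.

\subsection{Related Works}
For unit weights, Spieksma \cite{S98} gave a greedy $1/2$-approximation. Chuzhoy, Ostrovsky
and Rabani \cite{COR06} improved the ratio to $1-1/e-\eps$, and Im, Li and Moseley
\cite{ILM20} to $0.6448-\eps$. In 2026 it was raised to $3/4-\eps$ by Armbruster, Grandoni,
Tinguely and Wiese \cite{AGTW26}, to $13/17-\eps$ by Tong and Xu \cite{TX26}, and to
$11/12-\eps$ by Cherniavskii et al.\ \cite{CKKMOS26}.

For arbitrary weights on one machine, the best published ratio that we know of is
$1/2-\eps$ \cite{BBFNS01,BD00}. Better ratios are known for several machines
\cite{BGNS01,BD00}, and the ratio tends to $1$ as $m$ grows \cite{ILM20}.

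Stronger results are known under restrictions. The closest to ours is the PTAS of
Hyatt-Denesik, Rahgoshay and Salavatipour \cite{HRS20}. It requires unit weights, a constant
number of machines, and a constant number of distinct processing times in the whole instance.
If every span is at most a constant times the processing time, there is an exact
pseudo-polynomial algorithm \cite{COR06}. Karakostas and Kolliopoulos \cite{KK23} gave a PTAS
for the weighted problem on one machine with a constant number of distinct deadlines or of
distinct release times.

A second line of work allows faster machines. Bansal et al.\ \cite{BCKPSS07} match the
optimum throughput with speed $24$. Im, Li, Moseley and Torng \cite{ILMT15} obtain a
$(1-\eps)$-approximation for the weighted problem with speed $1+\eps$, in quasi-polynomial
time.

\subsection{Our Results}
Fix an integer $c\ge1$. Call job $j$ \emph{tight} if $|\spn_j|\le c\,p_j\log n$, and
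\emph{loose} otherwise. Logarithms are to base $2$, and $N$ is the length of the input in
binary.

\begin{theorem}\label{thm:main}
Suppose that for every $y>0$ the loose jobs have at most $c$ distinct processing times in
$[y,2y]$. For every $\eps>0$ there is a deterministic $(1-\eps)$-approximation algorithm for
weighted throughput maximization on any number of identical machines, with running time
$N^{\poly(c/\eps)}$.
\end{theorem}

\begin{corollary}
Weighted throughput maximization on any number of identical machines has a PTAS in each of
the following cases: there are $O(1)$ distinct processing times; the processing times have
$O(1)$ significant bits (for example, they are powers of two); the processing times are
arbitrary and $|\spn_j|=O(p_j\log n)$ for all $j$.
\end{corollary}

The first case already extends \cite{HRS20} to weights and to unbounded $m$. By \cite{EW14}
there is no FPTAS in that case unless P $=$ NP. Theorem~\ref{thm:main} also makes the
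throughput result of \cite{ILMT15} polynomial.

\begin{corollary}
For every $\eps>0$ and every instance, one can compute in time $N^{\poly(1/\eps)}$ a schedule
for machines of speed $1+\eps$ whose weight is at least $1-\eps$ times the optimum at unit
speed.
\end{corollary}
\begin{proof}
Round each $p_j$ down to $\lceil\log(1/\eps)\rceil+1$ significant bits. This changes $p_j$ by
a factor of at most $1+\eps$ and does not decrease the optimum. Apply
Theorem~\ref{thm:main} with $c=O(1/\eps)$.
\end{proof}

We do not obtain a PTAS for arbitrary instances at unit speed. What the theorem shows is
that the only obstacle is a large number of nearly equal, but different, processing times
among loose jobs.

Several ingredients come from earlier work. Passing counts of jobs down a hierarchy of
intervals is the framework of \cite{ILMT15,HRS20}. Cutting heads and tails of spans is from
\cite{HRS20}, although our version is different. Shifted dissections go back to Arora
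\cite{A98}, and the small set of shifts follows Chan \cite{C98}. We also use linear grouping
\cite{FL81}, the encoding of $O(\log n)$ rounded numbers of bounded sum in $O(\log n)$ bits
\cite{CK05}, and hashing in the style of color coding \cite{AYZ95}, which \cite{AGTW26}
applies to throughput as well. The deletion rule in Section~\ref{sec:tree} is a simple
relative of polychromatic colorings for bottomless rectangles \cite{ACC13}. Large $m$ is
handled by LP rounding, as in \cite{ILM20}.

\section{Preliminaries}\label{sec:prelim}
All input numbers are integers, with $r_j\ge0$ and $1\le p_j\le d_j-r_j$. Let $T$ be the
largest deadline and $\opt$ the optimum value. A \emph{slot} is a half-open time interval on
a machine. Slots on different machines count as disjoint.

It suffices to obtain ratio $1-O(\eps)$, where $\eps\le1/32$ is a power of two. We round all
weights down to powers of $1+\eps$. Until Section~\ref{sec:many} we assume $m\le\eps^{-3}$.
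Put
\[
M=2\eps^{-2},\qquad \theta=\eps^3,\qquad K=6mM/\theta^2 .
\]
Let $\gamma$ be the largest power of two that is at most $\theta^2/c$. Let $\kappa$ and $Q$
be the least powers of two with
\[
\kappa\ge 2mK/\gamma,\qquad Q\ge\kappa^{12}\log n .
\]
The notation $O^*(\cdot)$ hides factors polynomial in $c/\eps$, so $\kappa=O^*(1)$ and
$Q=O^*(\log n)$. We treat $n$ as an upper bound on the number of jobs. Increasing it only
makes loose jobs tight, so we may assume that $n$ is a power of two and $n\ge2\kappa^3Q$.

\paragraph{The grid.}
Let $\Lambda$ be the least power of two that is at least $8T/(\eps\gamma)$, and let
$\nu=1/\eps+1$. A \emph{shift} is a number $\sigma=-(i+\frac12)\Lambda/\nu$ with
$i\in\{0,\dots,\nu-1\}$. The algorithm tries all shifts. A \emph{level} is a power of two
$x\le\Lambda$, possibly less than $1$. The points of $\sigma+x\mathbb Z$ are
\emph{$x$-points}, and the half-open intervals between consecutive $x$-points are
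\emph{$x$-tiles}. The \emph{root tile} $[\sigma,\sigma+\Lambda)$ contains $[0,T]$ at distance
at least $T/\theta$ from both of its ends. As $\nu$ is odd, $\sigma\bmod x$ takes $\nu$
equally spaced values. So for a random shift,
\begin{equation}\label{eq:shift}
\Pr[\text{a given interval of length $\lambda$ contains an $x$-point}]\le\lambda/x+\eps .
\end{equation}
Given the shift, we \emph{discard} every job whose span contains an $x$-point with
$x\ge|\spn_j|/\eps$.

\paragraph{Chains and formats.}
The level $x_j$ of job $j$, and of its size, is the least level with $p_j\le\gamma x_j$. For
a size $p$ of a loose job, of level $x$, let $k(p)=\lceil p/(\eps\gamma x)\rceil$. Then
$1/(2\eps)<k(p)\le1/\eps$. At most $c$ such sizes share a level; number them from $1$ to $c$.
Two such sizes belong to the same \emph{chain} if they have the same $k$ and the same number,
and the ratio of their levels is a power of $1/\eps$. Thus a chain has at most one size per
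level, and the levels of its sizes differ by factors of at least $1/\eps$. We add an empty
chain $\chi_0$ with $k=1/\eps$. There are at most $c\eps^{-2}$ chains.

A \emph{format} is a pair $(\chi,x)$ of a chain and a level. Its \emph{nominal length} is
$k\eps\gamma x$, where $k$ is the value of the chain. Its \emph{length} is $p$ if $\chi$ has a
size $p$ of level $x$, and the nominal length otherwise. The length lies in
$(\gamma x/2,\gamma x]$ and is at least $1-2\eps$ times the nominal length.

We write a multiset of formats as a vector $\vec v$, and put
\[
\Phi_{\vec v}(\chi,y)=\sum_{x\ge y}x\cdot\vec v(\chi,x).
\]
Write $\vec u\preceq\vec v$ if $\Phi_{\vec u}\le\Phi_{\vec v}$ everywhere. This relation is
transitive and is preserved by addition.

\begin{observation}\label{obs:pack}
If $\vec u\preceq\vec v$, then each item of $\vec u$ can be assigned to an item of $\vec v$ in
the same chain so that the levels assigned to an item sum to at most its level.
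\end{observation}
\begin{proof}
Assign the items in order of non-increasing level. When an item of level $y$ is due, the free
capacities of the items of level at least $y$ in its chain are multiples of $y$, and they sum
to at least $y$.
\end{proof}

{\bf Outline:} Section~\ref{sec:main} proves Theorem~\ref{thm:main} from three structural
lemmas. Their proofs are in Sections~\ref{sec:tree}, \ref{sec:reserve} and~\ref{sec:heads}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Overview of the Algorithm}
The algorithm is a dynamic program over a tree of intervals, called cells. A job is passed
down the tree until it reaches a cell that lies inside its span. From then on only its size
matters, and the state just records how many slots of each size the cell has to supply. There
are $O^*(\log n)$ relevant sizes in a cell, so exact counts would take about $\log^2n$ bits.
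We can afford only $O^*(\log n)$ bits. Three ideas close this gap.

First, we round cumulative volumes instead of individual counts. A large slot can hold smaller
jobs, so one spare slot per chain pays for the rounding of all its sizes together. The spare
slot takes about a $1/\log n$ fraction of the cell. We show that such slots can be cleared in
all the cells that need them at a small total loss.

Second, until a job reaches a cell inside its span, we must remember enough about it to avoid
using it twice. Jobs of a kind that is rare in their span are moved into cleared space right
away. For the others we cut off a head and a tail of the span, measured by the number of slots
of the same kind rather than by time. A volume argument then shows that only
$O^*(2^{-h}\log n)$ groups of jobs travel $h$ levels into any given cell. After hashing, each
of them costs $O^*(h)$ bits, and the sum over $h$ converges.

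Third, a span may be almost completely covered by a few long jobs. Its usable part is then a
few short gaps that lie far apart, and its length says nothing about its scale. We therefore
do not cut at grid points that are close to long jobs, which keeps such gaps in one cell. The
tree now depends on the unknown solution. However, it still grows like a binary tree, and a
cell is determined by its parent and $O^*(1)$ bits.

\subsection{Structure of a Near Optimum Solution}
We first discretize time. Call $0$, the release times and the deadlines \emph{anchors}. Let
$\Psi$ be the set of points of $[0,T]$ that are an anchor plus at most $2\eps^{-2}$ terms of
the form $zp_j$ with $z\in\{0,\dots,n\}$. Then $|\Psi|=n^{O(\eps^{-2})}$.

\begin{lemma}\label{lem:psi}
For any number of machines, some schedule $S_0$ of weight at least $(1-\eps)\opt$ has all its
start and end times in $\Psi$.
\end{lemma}
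\begin{proof}
Consider one machine of an optimum schedule. A job is \emph{pinned} if its closed execution
interval contains an anchor. The other jobs that lie between the same two consecutive anchors
$a<a'$ form a \emph{run}. They are consecutive on the machine, and each may be executed
anywhere in $[a,a']$. Number the pinned jobs by time, and number the jobs of each run by
non-decreasing size. Delete the jobs whose number has a randomly chosen residue modulo
$1/\eps$. Each job is deleted with probability $\eps$.

Sweep from left to right with a time $\tau$, initially $0$, that never exceeds the original
start of the next pinned job or run. At a deleted pinned job, set $\tau$ to an anchor in its
interval. Start a kept pinned job $j$ at $\max\{\tau,r_j\}$, and set $\tau$ to its end. Lay out
a run without gaps, in order of size, from $b=\max\{\tau,a\}$. In this layout the closed
interval of a deleted job $j$ contains a point $b+zp_j$ with $z\le n$, because the earlier jobs
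of the run are no larger. Move the jobs between $j$ and the next deleted job to the left so
that they begin at this point. Set $\tau$ to the end of the last kept job of the run, if there
is one.

The result is feasible. A kept pinned job adds one term to $\tau$, and a run adds at most
$1/\eps$. A run that directly follows another run starts at an anchor. So fewer than $1/\eps$
pinned jobs and at most $1/\eps$ runs have contributed since the last anchor.
\end{proof}

\begin{definition}[Cuts and cells]
Fix a shift and a schedule $S_1$. An $x$-point $z$ is an \emph{$x$-cut} if on some machine,
its \emph{witness}, every job $j$ of $S_1$ has distance at least $\min\{x,p_j/\theta\}$ from
$z$. A \emph{cell} of level $x$ is a half-open interval between consecutive $x$-cuts in the
root tile. An $x$-tile is \emph{live} if on some machine it is not contained in a single job of
$S_1$.
\end{definition}

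Every $x$-cut is an $(x/2)$-cut, and both ends of the root tile are $\Lambda$-cuts. So the cells
form a tree. Cells of different levels are different nodes even if they are equal as intervals.
We write $x_C$ for the level of $C$, and we count a cell among its own descendants and
ancestors. A tile that contains a live tile is live. The next lemma is proved in
Section~\ref{sec:tree}.

\begin{lemma}[\bf Decomposition]\label{lem:tree}
For some shift there is a subschedule $S_1$ of $S_0$, of weight $(1-O(\eps))\opt$ and without
discarded jobs, with the following properties.
\begin{enumerate}[(a)]
\item Each job $j$ of $S_1$ runs inside a live $x_j$-tile.
\item A cell of level $x$ has at most $K$ live $x$-tiles, among them its first and last tile. If
the cell contains a point of $\Psi$, they are all within distance $Kx$ of $\Psi$.
\item For $x'\le x$, a cell of level $x$ has between $x/(\kappa x')$ and $Kx/x'$ descendants of
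level $x'$.
\item If $z$ is an $(x/2)$-cut in the interior of the root tile, then each of the two
$(\eps x/4)$-tiles next to $z$ contains a cell of level $x/\kappa^2$ with endpoint $z$.
\end{enumerate}
\end{lemma}

Fix this shift and this tree. Every slot in the analysis has a level $y$, is longer than
$\gamma y/2$, and lies inside a live $y$-tile. By (b), any disjoint such slots inside a cell $C$
that have level at most $x_C$ satisfy
\begin{equation}\label{eq:volume}
\text{sum of their levels}\;\le\;2mKx_C/\gamma\;\le\;\kappa x_C .
\end{equation}

\paragraph{Homes.}
A cell $A$ is the \emph{home} of job $j$ if $\spn_j\subseteq A$ and one of the following holds.
Either $x_A=x_j$, and then $j$ is \emph{local}. Or $x_A>x_j$, and a boundary between two children
of $A$ lies in the interior of $\spn_j$. Each job has exactly one home.

Let $j$ be non-local, and let $z$ be the leftmost such boundary. Since $j$ was not discarded,
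$|\spn_j|>\eps x_A/2$. So $\spn_j$ contains one of the two $(\eps x_A/4)$-tiles next to $z$. Call
this tile the \emph{port} of $j$, preferring the right one. The \emph{default cell} of the port is
the cell of level $x_A/\kappa^2$ given by Lemma~\ref{lem:tree}(d). There are three kinds of
non-local jobs.
\begin{itemize}
\item Tight jobs. They satisfy
\begin{equation}\label{eq:tight}
x_A<2|\spn_j|/\eps\le 2c\gamma x_j\log n/\eps\le x_j\log n .
\end{equation}
\item \emph{Tiny} jobs, which are loose and have $x_j<x_A/n^2$. Their format is
$(\chi_0,x_A/n^2)$.
\item \emph{Ordinary} jobs, which are the other loose jobs. Their format consists of the chain of
$p_j$ and $x_j$.
\end{itemize}
The \emph{type} of a tiny or ordinary job is the pair of its format and its weight.

\paragraph{Groups.}
We partition the non-local jobs into \emph{groups}. A tight or tiny job is a group by itself. The
ordinary jobs with the same home, type and port form a \emph{class}. Order a class by alternately
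taking the remaining job with the earliest release time and the remaining job with the latest
deadline. The positions $2^i,\dots,2^{i+1}-1$ form the $i$th \emph{batch}. Sort a batch of $s$ jobs
by increasing release time and cut it into segments of $\lceil\eps s\rceil$ jobs, the last possibly
shorter. Do the same by decreasing deadline. The groups are the non-empty intersections of two such
segments, one from each order. Ties are broken by job index.

For a group $G$ let $W_G$ be the intersection of the spans of its jobs. It contains their port. The
\emph{key} of the $i$th job of $G$, in index order, is $(i-\frac12)/|G|$. The jobs with home $A$,
and their ports, formats, groups and keys, can be computed from the input, $A$, $x_A$ and the
boundaries between the children of $A$.

Next we clear some space. The proof is in Section~\ref{sec:reserve}.

\begin{lemma}[\bf Reserving space]\label{lem:reserve}
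There are a subschedule $S_2$ of $S_1$ with $w(S_2)\ge(1-\eps)w(S_1)$ and a set of \emph{open}
cells, closed under taking ancestors, with the following properties.
\begin{enumerate}[(a)]
\item Each open cell $C$ with $x_C\ge1$ has a \emph{block}, which is a live $(x_C/Q)$-tile inside
$C$ on one of the machines. Blocks are disjoint from each other and from the jobs of $S_2$.
\item Every cell that contains a job of $S_2$ is open.
\item Let $A$ contain a job of $S_2$, let $Z$ be a descendant of $A$ of level $x_A/\kappa^2$, and
let $x_A/n^2\le x'\le x_Z$. Then $Z$ has at least $x_A/(2\kappa^3x')$ open descendants of level
$x'$.
\end{enumerate}
\end{lemma}

We divide the block of $C$ into $1/\gamma\ge c\eps^{-6}$ equal \emph{compartments}. A slot of any
format of level $x_C/Q$ fits at the start of a compartment. Each chain receives $\eps^{-2}+1$
compartments, one of which is its \emph{spare}.

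The following lemma, proved in Section~\ref{sec:heads}, describes the solution that the dynamic
program will look for.

\begin{lemma}[\bf Canonical solution]\label{lem:canon}
There is a set $J^*$ of jobs of weight $(1-O(\eps))\opt$, with pairwise disjoint slots, such that
each group that meets $J^*$ is declared \emph{dense} or \emph{sparse} and the following hold.
\begin{enumerate}[(a)]
\item A local job $j\in J^*$ has a slot of $S_2$ of length $p_j$ inside $\spn_j$. A job of $J^*$ in a
dense group $G$ is tight or ordinary, and has such a slot inside $W_G$. The dense groups, including
their jobs outside $J^*$, have total weight $O(\opt)$.
\item A job of $J^*$ in a sparse group is loose. It has a slot of its format in a non-spare
compartment of the block of an open descendant of the default cell of its port.
\item Let $C$ be $h\ge0$ levels below $A$. Say that a dense group $G$ with home $A$ is \emph{in
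transit} at $C$ if some $j\in G\cap J^*$ with $x_j\le x_C$ has its slot inside $C$, and moreover $h=0$,
or $j$ is tight, or $C\not\subseteq W_G$. At most $\kappa^8Q2^{-h}$ such groups are in transit at $C$.
\end{enumerate}
\end{lemma}

\subsection{Finding a Near Optimum Canonical Solution}
The algorithm does not know the tree, so it guesses the cells as it goes. An $x$-tile with $x\ge1$ is
\emph{allowed} if it is within distance $n^3x$ of $\Psi$. A \emph{candidate slot} starts at a point of
$\Psi$ or at the start of a compartment of an allowed tile. Its length is a processing time or the
length of a format of level at least $1$. There are $N^{O^*(1)}$ allowed tiles and candidate slots.

A \emph{frame} of level $x$ consists of at most $K$ allowed $x$-tiles and a set of cuts. Its cell is
the convex hull of the tiles. The cuts are endpoints or midpoints of the tiles and lie in the interior
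of the cell. A \emph{child frame} has level $x/2$, its tiles are halves of these tiles, and its cell is
one of the parts into which the cuts divide the cell. A frame has $2^{O(K)}$ possible child frames.
Homes, ports, formats and groups are defined for a frame exactly as above, with its cuts as the
boundaries.

Number the groups of each home from $1$ to at most $n$ in a fixed way. The algorithm tries every
function $\varphi:\{1,\dots,n\}\to\{1,\dots,\kappa^9Q\}$ in a universal family of size $O(n^2)$
\cite{CW79}. In such a family any two arguments collide with probability at most $1/(\kappa^9Q)$. The
\emph{bucket} of a non-local job is the pair of its port and the hash value of its group.

\begin{definition}[States]
A \emph{state} $C$ consists of the following data.
\begin{enumerate}[(i)]
\item A frame, together with the frames of its nearest $\log(\kappa^{13}Q)$ proper ancestors, or of all
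of them if there are fewer. Each frame in this list is a child frame of the one above it. We write $C$
also for the cell of the lowest frame.
\item For each machine $i$, a set $U_i(C)\subseteq C$ that is a union of at most $\kappa$ intervals whose
endpoints are endpoints of candidate slots.
\item A \emph{demand} $\vec v(C)$. This is a multiset of formats with levels in $[x_C/n^2,x_C]$. Each
number $x\cdot\vec v(C)(\chi,x)$ is a multiple of $x_C/Q$, and these numbers sum to at most $\kappa x_C$.
\item A set of \emph{tokens} $(h,b,I)$. Here $h\ge1$, $b$ is a bucket of the ancestor $h$ levels up, and
$I\subseteq[0,1)$ is a half-open interval whose endpoints are multiples of $2^{-h}\kappa^{-2}$. There is
at most one token for each pair $(h,b)$, and at most $\kappa^{13}Q2^{-h}$ tokens for each $h$.
\end{enumerate}
\end{definition}

A non-local job $j$ in group $G$ \emph{reaches} $C$ if its home is $h$ levels above $C$ and $C$ has a token
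$(h,b,I)$ such that $b$ is the bucket of $j$ and $I$ contains its key. In that case consider the cells
strictly below the home, down to $C$. The job \emph{ends} at $C$ if $C$ is the first of them that has level
$x_j$ or, for loose $j$, is contained in $W_G$. A job that ends at $C$ is \emph{absorbable} at $C$ if it is
loose and $C\subseteq W_G$, and \emph{placeable} at $C$ otherwise. A local job is placeable at its home. All
of this can be read from the state.

\begin{definition}[Plans]
A \emph{plan} is a finite rooted tree of states. The root has the root tile as its only tile, zero demand
and no tokens. The children of a state occupy distinct parts of its cell, and their lists of ancestors
extend its own. Each node $C$ also carries a set of \emph{absorbed} jobs and at most $\kappa$ \emph{new}
candidate slots. A new slot is either labelled with a job, or is \emph{anonymous} and has a format of level
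$x_C$ and the length of that format. The following must hold at each node $C$, with $C'$ ranging over its
children.
\begin{enumerate}[(P1)]
\item On each machine $i$, the new slots and the sets $U_i(C')$ are disjoint subsets of $U_i(C)$.
\item Tokens of different children with the same $(h,b)$ have disjoint intervals. If a child has a token
$(h,b,I)$ with $h\ge2$, then $C$ has a token $(h-1,b,I')$ with $I\subseteq I'$.
\item The absorbed jobs are absorbable at $C$. The labels are distinct jobs that are placeable at $C$. A slot
labelled $j$ has length $p_j$ and lies in $\spn_j$.
\item If $\vec a(C)$ and $\vec s(C)$ are the formats of the absorbed jobs and of the new anonymous slots, then
\[
\vec v(C)+\vec a(C)\;\preceq\;\vec s(C)+\sum_{C'}\vec v(C').
\]
\end{enumerate}
The \emph{value} of a plan is the total weight of its labels and absorbed jobs.
\end{definition}

\begin{lemma}\label{lem:time}
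A plan of maximum value can be found in time $N^{O^*(1)}$.
\end{lemma}
\begin{proof}
We count the states. For (i) there are $N^{O^*(1)}$ choices for the highest frame and $2^{O(K)}$ for each of
the $O^*(\log n)$ others. For (ii) there are $N^{O^*(1)}$ choices. A demand is given by $O^*(\log n)$
non-negative integers with sum at most $\kappa Q$, so there are $2^{O^*(\log n)}$ demands. For each $h$ we
choose at most $\ell=\kappa^{13}Q2^{-h}$ tokens out of $u=O^*(Q4^h)$. If $\ell\ge1$, there are at most
\[
\bigl(e(1+u/\ell)\bigr)^{\ell}=2^{O^*(Qh2^{-h})}
\]
ways to do so, and otherwise there is one. The product over $h$ is $2^{O^*(Q)}=n^{O^*(1)}$.

Process the states by increasing level, storing for each the best value of a subtree rooted at it. Enumerate
the states of the at most $3K+1$ children and the new slots with their labels. It remains to find a heaviest
set of absorbable jobs that satisfies (P4). The chains are independent. In one chain, (P4) bounds for each $y$
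the sum of the chosen levels that are at least $y$. These levels are multiples of $x_C/n^2$, and the bounds are
$O^*(x_C)$. So the usual knapsack dynamic program, which scans the jobs by decreasing level and records the sum
so far, finds the best set in polynomial time.
\end{proof}

\begin{lemma}\label{lem:sound}
From a plan of value $V$ one can compute in polynomial time a schedule of weight at least $(1-3\eps)V$.
\end{lemma}
\begin{proof}
A job has at most one home in the plan. By (P2) the states that it reaches form a path down from its home, so
it ends at most once. Hence no job is used twice. By (P1) all new slots are disjoint, and those in the subtree
of $C$ lie inside $C$. Each labelled job runs in its own slot.

Going up the tree, we assign the items of $\vec v(C)$ and the jobs absorbed at $C$ to anonymous slots in the
subtree of $C$. By (P4) and Observation~\ref{obs:pack}, we can assign them to the new anonymous slots and to
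the items of the demands of the children. Whatever is assigned to an item of a child then replaces that item in
its slot. In the end an anonymous slot of format $(\chi,x)$ holds jobs whose formats are in $\chi$ and have
levels summing to at most $x$. The slot lies in the span of each of these jobs.

The size of a job is at most the nominal length of its format. So if the slot has its nominal length, all its
jobs fit. Otherwise $\chi$ has a size $p$ of level $x$, and the slot has length $p$. Then either the slot holds a
single job of size $p$, or all its jobs have level at most $\eps x$. In the second case sort them by
non-increasing $w_j/x_j$, and keep the longest prefix whose levels sum to at most $(1-2\eps)x$. These jobs fit.
Unless all jobs are kept, their levels sum to at least $(1-3\eps)x$. So they carry at least a $1-3\eps$ fraction
of the weight in the slot.
\end{proof}

\begin{lemma}\label{lem:complete}
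For some shift and some $\varphi$ there is a plan of value $(1-O(\eps))\opt$.
\end{lemma}
\begin{proof}
Take the tree of Lemma~\ref{lem:tree} and the solution $J^*$ of Lemma~\ref{lem:canon}. The frame of a cell
consists of its live tiles and the boundaries between its children. By Lemma~\ref{lem:tree}(b), the cell is the
hull of these tiles, and each boundary is an endpoint or a midpoint of one of them.

\emph{Hashing.} By Lemma~\ref{lem:canon}(c) with $h=0$, each home has at most $\kappa^8Q$ dense groups. Delete
from $J^*$ the jobs of every group that has the same home and hash value as some other dense group. For a random
$\varphi$ this happens to a given group with probability at most $1/\kappa\le\eps$. Fix a $\varphi$ that loses at
most an $\eps$ fraction of the weight. Now, in each bucket of each home, the jobs of $J^*$ either come from one
dense group or all come from sparse groups.

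\emph{Tokens.} The \emph{route} of a non-local job of $J^*$ is the sequence of cells below its home that contain
its slot, down to the first one at which the job would end. For a bucket $b$ of sparse jobs, give the token
$(h,b,[0,1))$ to each cell on the path from the home to the default cell of its port, where $h\ge1$ is the distance
from the home. The default cell lies inside $W_G$ for each of these groups $G$. So each such job reaches all cells
of its route and is absorbable at the last one.

Now let $G$ be a dense group with bucket $b$. Its jobs are interchangeable, so we may assume that $G\cap J^*$
consists of the first jobs of $G$, in the order of their slots. Let $C$ be a cell on one of their routes, $h$ levels
below the home. The jobs of $G\cap J^*$ with slots in $C$ have consecutive positions $i_1+1,\dots,i_2$. Take the
interval $[i_1/|G|,i_2/|G|)$ and round its ends inwards to multiples of $\eta_h=2^{-h}\kappa^{-2}$. If $h\ge2$,
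intersect it with the interval given to the parent. Give $C$ the token $(h,b,I)$ with the resulting interval $I$, if
it is not empty. Then (P2) holds. Delete the jobs that fail to reach the end of their route.

A tight job is never deleted here, since its interval is $[0,1)$. For an ordinary group, rounding one end excludes at
most $2\eta_h|G|$ keys. At each level at most two cells meet $W_G$ without being contained in it, and a cell has at
most $2K$ children. So at most $4K$ cells of each level lie on routes of $G$. We therefore delete at most
$\sum_{h\ge1}16K\eta_h|G|\le\eps|G|$ jobs of $G$. By Lemma~\ref{lem:canon}(a) the total loss is $O(\eps)\opt$.

A dense group gets a token at $C$ only if it was in transit at the parent of $C$. For a given $h$ this accounts for at
most $2\kappa^8Q2^{-h}$ tokens. Sparse buckets account for at most $4K\kappa^9Q\le\kappa^{10}Q$ tokens, and only if
$2^h\le\kappa^2$. The sum is at most $\kappa^{13}Q2^{-h}$, as required.

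\emph{Slots and demands.} Each remaining job is absorbed or placed at the end of its route, or at its home if it is
local. A placed job labels its slot. The slot of an absorbed job is anonymous, and its \emph{owner} is the cell that
absorbs the job. Every slot is new at the cell of its own level that contains it, and is \emph{pending} at all
ancestors of that cell.

Call $C$ \emph{needy} if the slot of some job $j$ is pending at $C$, has level less than $x_C/Q$, and is owned by a
proper ancestor of $C$. A needy cell is open. If $j$ is dense, this is Lemma~\ref{lem:reserve}(b). If $j$ is sparse,
its slot is in the block of an open cell of level less than $x_C$, which must be a descendant of $C$. For each needy
$C$ and each chain $\chi$, add an anonymous slot of format $(\chi,x_C/Q)$, with owner $C$, in the spare compartment of
$\chi$ in the block of $C$. Let $\vec e(C)$ be the multiset of these formats, with $\vec e(C)=0$ if $C$ is not needy.

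Let $\vec f(C)$ be the formats of the anonymous slots that are pending at $C$ and owned by a proper ancestor of $C$.
Their levels lie in $[x_C/n^2,x_C]$. Counting in two ways the anonymous slots that are pending at $C$ and owned by an
ancestor of $C$ gives
\begin{equation}\label{eq:flow}
\vec f(C)+\vec e(C)+\vec a(C)=\vec s(C)+\sum_{C'}\vec f(C').
\end{equation}
Put $u=x_C/Q$, and define $\vec v(C)$ by $\Phi_{\vec v(C)}=u\lceil\Phi_{\vec f(C)}/u\rceil$. For $y\ge u$ the value
$\Phi_{\vec f(C)}(\chi,y)$ is already a multiple of $u$. So $\vec v(C)$ agrees with $\vec f(C)$ on levels at least $u$.
For $y<u$, the number $y\cdot\vec v(C)(\chi,y)$ is a non-negative multiple of $u$, hence of $y$, and it is zero if
$\vec f(C)(\chi,y)=0$. If $C$ is not needy, then $\vec f(C)$ has no item of level less than $u$, because spare slots of
proper ancestors have larger levels. In all cases, therefore,
\[
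\vec f(C)\preceq\vec v(C)\preceq\vec f(C)+\vec e(C).
\]
With \eqref{eq:volume} this shows that $\vec v(C)$ is a valid demand. With \eqref{eq:flow} it gives (P4). Also by
\eqref{eq:volume}, a cell has at most $\kappa$ new slots.

\emph{The remaining data.} The plan consists of the root and the cells at which some slot is pending. Each such cell
either contains a point of $\Psi$, or is at most $2\log n$ levels below the home of a job, which contains a release
time. For spare slots this holds because their level exceeds that of the slot that makes their owner needy. By
Lemma~\ref{lem:tree}(b), the live tiles of such a cell $C$ are within distance $(K+1)n^2x_C\le n^3x_C$ of $\Psi$. So
they are allowed, and all slots are candidate slots.

On machine $i$, split the slots pending at $C$ into maximal sequences that are not separated by a slot of level above
$x_C$. Let $U_i(C)$ be the union of the convex hulls of these sequences. A separating slot is longer than $\gamma x_C$,
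and each sequence starts in a live tile. So there are at most $K(1/\gamma+1)\le\kappa$ sequences. A sequence of a child
is part of a sequence of $C$, and its hull avoids the new slots of $C$. Hence (P1) holds. Condition (P3) holds by
construction.
\end{proof}

Lemmas~\ref{lem:time}, \ref{lem:sound} and~\ref{lem:complete} prove Theorem~\ref{thm:main} for $m\le\eps^{-3}$.

\subsection{Extension to Any Number of Machines}\label{sec:many}
Let $m>\eps^{-3}$. Take a variable $y_{j,s}\ge0$ for each job $j$ and each $s\in\Psi$ with
$[s,s+p_j)\subseteq\spn_j$. Require $\sum_sy_{j,s}\le1$ for each $j$. For each $t\in\Psi$, require that the variables
whose intervals contain $t$ sum to at most $m$. Maximize $\sum w_jy_{j,s}$. By Lemma~\ref{lem:psi} the value is at least
$(1-\eps)\opt$.

Each job independently picks at most one start, choosing $s$ with probability $(1-\eps)y_{j,s}$. It is accepted if fewer
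than $m$ other picked intervals contain $s$. Their number has mean at most $(1-\eps)m$ and variance at most $m$. By
Chebyshev's inequality, a job that picked $s$ is rejected with probability at most $1/(\eps^2m)\le\eps$.

If several accepted intervals share a point, they all contain the latest of their starts. So there are at most $m$ of them,
and the accepted jobs can be distributed over $m$ machines. The expected weight is at least $(1-\eps)^3\opt$. Given the
choices of some jobs, this expectation can be computed exactly, since it involves only sums of independent indicators. The
method of conditional expectations therefore makes the algorithm deterministic. This completes the proof of
Theorem~\ref{thm:main}.

\section{Building the decomposition: Proof of Lemma~\ref{lem:tree}}\label{sec:tree}
Order the jobs of $S_0$ by size, breaking ties arbitrarily. Mark each job independently with probability $\eps$, and choose
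a random shift. Delete job $j$ in each of the following cases.
\begin{enumerate}[(D1)]
\item It is marked. Or, on one side of it on its machine, there are at least $M/2$ larger jobs and the nearest $M/2$ of
them are all unmarked.
\item It is within distance $p_j/\theta$ of an $x$-point with $x\ge p_j/\theta^2$.
\item It is discarded.
\end{enumerate}
Case (D1) has probability at most $\eps+2(1-\eps)^{M/2}\le3\eps$. By \eqref{eq:shift}, each of the other two has probability
at most $2\eps$. Fix an outcome that keeps a $1-7\eps$ fraction of the weight, and let $S_1$ be the remaining schedule. Since
$x_j\ge p_j/\theta^2$, rule (D2) shows that $j$ runs inside an $x_j$-tile. This tile is live because $p_j<x_j$. This proves
(a). Rule (D1) has the following effect.
\begin{quote}
$(\ast)$ For every $y$, among any $M$ jobs that are consecutive among the jobs of $S_0$ of size at least $y$ on one machine,
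at least one is deleted.
\end{quote}
Indeed, suppose none is deleted, so that none is marked. The smallest of them has at least $M/2$ of the others on one side.
These are its nearest larger jobs on that side, so it is deleted by (D1), a contradiction.

\begin{lemma}\label{lem:gaps}
Let $C$ be a cell of level $x$, and fix a machine. Remove from the closure of $C$ the interiors of the jobs of $S_1$ of size at
least $4x$ on that machine. What remains is at most $M$ closed intervals, each of length at most $5x/\theta^2$. In particular,
the machine is idle for at most $Kx$ time in $C$.
\end{lemma}
\begin{proof}
A deleted job of size at least $4x$ contains an $x$-point at distance at least $x$ from both of its ends. This point is an
$x$-cut, so the job does not lie inside $C$. By $(\ast)$, fewer than $M$ jobs of size at least $4x$ lie inside $C$. This bounds
the number of intervals.

Suppose one of them is longer than $5x/\theta^2$. Then it contains a $(4x/\theta^2)$-point $z$ at distance at least $x$ from both
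of its ends. The jobs of $S_1$ of size at least $4x$ on this machine have distance at least $x$ from $z$. By (D2), each smaller job
$j$ of $S_1$ has distance at least $p_j/\theta$ from $z$. So $z$ is an $x$-cut in the interior of $C$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:idle}
In each of the two $x$-tiles next to an $x$-cut, the witness is idle for at least $x/(2M)$ time.
\end{lemma}
\begin{proof}
The jobs of $S_1$ that meet the tile on the witness have size less than $\theta x$. Let $V$ be the total size of those that lie
inside the tile, and let $g(y)$ of these have size at least $y$. Let $F$ be the idle time, so that $V\ge x-F-2\theta x$. By
$(\ast)$, at least $g(y)/M-1$ deleted jobs of size at least $y$ lie inside the tile. Integrating over $0<y\le\theta x$ gives
$F\ge V/M-\theta x$. Hence
\[
(1+1/M)F\;\ge\;x/M-3\theta x\;\ge\;3x/(4M),
\]
and the claim follows.
\end{proof}

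We can now prove the remaining parts of Lemma~\ref{lem:tree}.

(b) The closure of a live tile of $C$ meets one of the intervals of Lemma~\ref{lem:gaps} on some machine. So there are at most
$mM(5/\theta^2+2)\le K$ live tiles. The first and last tiles are live by Lemma~\ref{lem:idle}. Each of the intervals either has an
end that is an end of a job, and so is in $\Psi$, or is the whole cell. This gives the distance bound.

(c) The first tiles of the descendants of level $x'$ are live, so they lie in the live tiles of $C$. This gives the upper bound.
Some machine is idle for $x/(2M)$ time in $C$, and for at most $Kx'$ time in each descendant. Since $2MK\le\kappa$, this gives the
lower bound.

(d) The point $z$ is a cut at all levels up to $x/2$. In an $(\eps x/4)$-tile next to $z$, the witness is idle for at least
$\eps x/(8M)$ time. In the cell of level $x/\kappa^2$ on the same side of $z$, it is idle for at most $Kx/\kappa^2<\eps x/(8M)$ time.
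So the cell does not contain the tile. As both have the endpoint $z$, the tile contains the cell. \qed

\section{Reserving space: Proof of Lemma~\ref{lem:reserve}}\label{sec:reserve}
Let $n(C)$ be the number of jobs of $S_1$ that lie inside $C$. A descendant $C'$ of level $x_C/\kappa^3$ is \emph{heavy} for $C$ if
$n(C')>n(C)/2$. There is at most one.

We process the cells of level at least $1$ from the top down. For some of them we choose a descendant $R(C)$ of level $x_C/Q$. The
ancestor of $R(C)$ of level $\kappa^3x_C/Q$ is the \emph{zone} of $C$. Its ancestor of level $\kappa^8x_C/Q$ is the \emph{halo} of $C$.
A cell is \emph{open} if it is not a descendant of a zone. This depends only on choices made at its proper ancestors, and ancestors of
open cells are open.

For an open cell $C$, choose $R(C)$ uniformly among the descendants of level $x_C/Q$ that descend neither from the heavy cell nor from
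an earlier $R(C')$. The block of $C$ is the first tile of $R(C)$, on the witness of its left end. Let $S_2$ consist of the jobs of $S_1$
that do not lie inside any halo.

\paragraph{There are many choices.}
Suppose that an earlier $R(C')$ has a common descendant with $C$. As $C$ is open, the zone of $C'$ is a proper descendant of $C$. So
$R(C')$ has level less than $x_C/\kappa^3$. The cells $C'$ in question are ancestors of $C$, so these levels are distinct and sum to less
than $x_C/\kappa^3$. By Lemma~\ref{lem:tree}(c), the number of choices for $R(C)$ is at least $Q/\kappa-2Q/\kappa^2\ge Q/(2\kappa)$.

\paragraph{The loss is small.}
Fix a job $j$ and an open cell $C$, and condition on all earlier choices. At most one cell of level $\kappa^8x_C/Q$ contains $j$, and it
has at most $\kappa^9$ descendants of level $x_C/Q$. So $j$ lies inside the halo of $C$ with probability at most $2\kappa^{10}/Q$.

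This probability is zero unless $j$ lies inside a descendant of $C$ of level $x_C/\kappa^3$ that is not heavy. Along the path of cells
that contain $j$, the count $n(\cdot)$ then halves within the $3\log\kappa$ levels below $C$. This happens for at most
$3\log\kappa\cdot\log n$ cells $C$, however deep the tree is. So $j$ is lost with probability at most
$6\kappa^{10}\log\kappa\cdot\log n/Q\le\eps$. Fix an outcome with $w(S_2)\ge(1-\eps)w(S_1)$.

\paragraph{Parts (a) and (b).}
The cells $R(C)$ are pairwise disjoint, and so are the blocks. The blocks are live by Lemma~\ref{lem:tree}(b). A job $j$ of $S_1$ that
meets the block of $C$ on its machine has $p_j<\theta x_C/Q$. Hence $x_j\le\kappa x_C/Q$. By Lemma~\ref{lem:tree}(a), $j$ lies inside a cell
of level $x_j$ that meets $R(C)$, and therefore inside the halo. This proves (a). A cell that is not open lies inside a halo, which proves (b).

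\paragraph{Part (c).}
The cell $Z$ has at least $x_A/(\kappa^3x')$ descendants of level $x'$. One that is not open descends from the zone of some cell $C$, and this
zone has level at least $x'$.

Suppose first that $C$ is a descendant of $A$. There are at most $2\log n+1$ possible levels $x_C$. Each has at most $\kappa x_A/x_C$ such
cells, and each of their zones has at most $\kappa^4x_C/(Qx')$ descendants of level $x'$. This excludes at most
\[
(2\log n+1)\,\frac{\kappa^5x_A}{Qx'}\;\le\;\frac{3x_A}{\kappa^7x'}
\]
cells.

Otherwise $C$ is a proper ancestor of $A$. Its halo has a common descendant with $A$, but it does not contain $A$, because $A$ contains a job of
$S_2$. So the halo has level less than $x_A$, and the zone has level less than $x_A/\kappa^5$. The levels of these zones are distinct, so together
they exclude at most $x_A/(\kappa^4x')$ cells.

The two bounds add up to less than $x_A/(2\kappa^3x')$. \qed

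\section{Cutting heads and tails: Proof of Lemma~\ref{lem:canon}}\label{sec:heads}
We start from $S_2$ and call the jobs of the current solution \emph{selected}. Local and tight jobs keep their slots. The group of a selected
non-local tight job is dense, and the group of a selected tiny job is sparse. We first exchange ordinary jobs so that few groups are used. Then we
reassign slots among the dense groups, and finally we move the sparse groups into blocks.

\subsection{Using few groups}
\begin{lemma}\label{lem:groups}
Suppose that $S_2$ contains $s$ jobs of some class. Then at least $(1-9\eps)s$ of their slots can be given to distinct jobs of the class so that a
job of group $G$ gets a slot inside $W_G$. These jobs come from at most $\eps^{-3}$ groups, which have at most $4s$ jobs in total.
\end{lemma}
\begin{proof}
All spans in the class contain the same cut $z$, and by Lemma~\ref{lem:tree}(a) none of the slots crosses $z$. A slot to the left of $z$ fits every
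job of the class that is released by its start. A slot to the right fits every job whose deadline is not before its end.

Suppose that a selected job $j$ is not among the first $2s$ jobs of the class. Then $s$ of those $2s$ jobs are released no later than $j$, and $s$ of
them have deadlines no earlier than $j$. So an unselected one can take the slot of $j$. We may therefore assume that all selected jobs are among the
first $2s$. Drop the selected jobs in the batches $i$ with $2^{i+1}\le\eps s$. There are fewer than $\eps s$ of them. The batches still in use have
$\eps s/2<2^i\le2s$. There are at most $1/\eps$ such batches, each has at most $\eps^{-2}$ groups, and together they have at most $4s$ jobs.

In a batch of $s'$ jobs, list the selected jobs with slots to the left of $z$ in the release order of the batch. Give each the slot of the job
$\lceil\eps s'\rceil-1$ places later in this list, and drop the jobs for which there is none. That later job is released no earlier than any job in the
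segment of the recipient. So its slot lies inside $W_G$, where $G$ is the group of the recipient. Treat the slots to the right of $z$ symmetrically. We
drop at most $2\eps s'$ jobs in this batch, and at most $8\eps s$ in all batches.
\end{proof}

Apply Lemma~\ref{lem:groups} to every class. The jobs of a class have equal weights, so we lose at most a $9\eps$ fraction of the weight. The groups in
use have total weight at most $4\opt$. Each home has at most $4K$ ports, so it uses at most $4K\eps^{-3}\le\kappa$ groups of each ordinary type.

For an ordinary type $t$, of level $y_t$, let $\Sigma_t$ be the set of slots now held by jobs of type $t$. This set stays fixed from here on. Let $N_t(I)$
be the number of slots of $\Sigma_t$ inside the interval $I$. A group $G$ in use, of type $t$ and with home $A$, is \emph{dense} if
\begin{equation}\label{eq:dense}
N_t(W_G)>\frac{x_A}{\kappa^5Qy_t},
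\end{equation}
and \emph{sparse} otherwise.

\subsection{Dense groups}
Fix an ordinary type $t$ and number the slots of $\Sigma_t$ by start time. They have equal lengths, so those inside $W_G$ form a range of numbers. For a
selected job in a dense group $G$, remove $\lfloor\eps N_t(W_G)\rfloor$ slots from each end of this range. Call the rest the \emph{core} of the job.

Consider any range of $\ell$ slots. A job whose core lies in it has $N_t(W_G)\le\ell/(1-2\eps)$. So its current slot is at most $\eps\ell/(1-2\eps)$ places
outside the range. Hence there are at most $\ell/(1-2\eps)$ such jobs. A union of cores is a disjoint union of maximal ranges, so any $k$ of the jobs have
at least $(1-2\eps)k$ slots in their cores. By the deficiency form of Hall's theorem, we can match a $1-2\eps$ fraction of these jobs to distinct slots in
their cores. We do so and drop the others. This proves (a).

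For (c), let an ordinary group $G$ of type $t$ be in transit at $C$, which is $h$ levels below its home $A$. If $h=0$, then $C\supseteq W_G$. Otherwise $C$
contains a slot of the core and extends beyond one end of $W_G$. So it also contains the slots removed at that end. In both cases
$N_t(C)\ge\eps N_t(W_G)$, and \eqref{eq:dense} gives
\[
y_tN_t(C)\ge \frac{x_A}{\kappa^6Q}.
\]
By \eqref{eq:tight}, a tight job in transit has $x_j\ge x_A/(\kappa^6Q)$ as well. Different types and different tight jobs account for different slots of
$S_1$. By \eqref{eq:volume} their total number is at most $\kappa x_C\cdot\kappa^6Q/x_A=\kappa^7Q2^{-h}$. Each type has at most $\kappa$ groups in use with
home $A$, which proves (c).

\subsection{Sparse groups}
Fix a type $t$, ordinary or tiny, whose format has level $y_t$, and put $x'=Qy_t$. We match the selected jobs of type $t$ in sparse groups to distinct open
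cells of level $x'$. Each job must get a descendant of the default cell of its port.

Let such a job have home $A$ and default cell $Z$. Then $x'\ge x_A/n^2$. Also $x'\le x_A/\kappa^2$. For a tiny job this holds because $n^2\ge\kappa^2Q$. For an
ordinary job it holds because \eqref{eq:dense} fails while $N_t(W_G)\ge1$. The exchanges of Lemma~\ref{lem:groups} stay within one home, so $A$ contains a job
of $S_2$. By Lemma~\ref{lem:reserve}(c), $Z$ has at least $x_A/(2\kappa^3x')$ open descendants of level $x'$.

The default cells are nodes of a tree. So it suffices to check Hall's condition for each default cell $Z$, with home $A$, and the set of jobs whose default cells
descend from $Z$. For a tiny type, $x_A/(2\kappa^3x')=n^2/(2\kappa^3Q)\ge n$, and the condition is trivial.

Let $t$ be ordinary, with size $p$. For each group $G$ involved, let $A_G$ be its home, $Z_G$ its default cell, and $I_G$ the interval of start times $s$ with
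$[s,s+p)\subseteq W_G$. Choose a minimal subfamily $\mathcal G$ of these groups whose intervals $I_G$ have the same union. Each point lies in at most two intervals
of $\mathcal G$. The left half of the first tile of $Z_G$ lies in $I_G$, and it also lies in a live tile of $Z$. Hence
$\sum_{G\in\mathcal G}x_{Z_G}/2\le2Kx_Z$, that is, $\sum_{G\in\mathcal G}x_{A_G}\le4Kx_A$. When $\Sigma_t$ was fixed, the jobs in question held distinct slots of
$\Sigma_t$ that start in the union of these intervals. So their number is at most
\[
\sum_{G\in\mathcal G}N_t(W_G)\;\le\;\sum_{G\in\mathcal G}\frac{x_{A_G}}{\kappa^5x'}
\;\le\;\frac{4Kx_A}{\kappa^5x'}\;\le\;\frac{x_A}{2\kappa^3x'} .
\]
Thus the matching exists for every type.

Finally, consider one open cell $C$ and one chain $\chi$. The jobs of this chain that are matched to $C$ all have format $(\chi,x_C/Q)$. They have different types,
so their weights are distinct powers of $1+\eps$. Put the $\eps^{-2}$ heaviest of them into the non-spare compartments of $\chi$ in the block of $C$, and drop the
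rest. The dropped jobs weigh at most $(1+\eps)^{-\eps^{-2}}\cdot2/\eps\le\eps$ times the heaviest one. By Lemma~\ref{lem:reserve}(a), all slots are disjoint. This
proves (b).

The jobs still selected form $J^*$. Each step lost an $O(\eps)$ fraction of the weight, so $w(J^*)\ge(1-O(\eps))\opt$. \qed

\end{document}
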